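\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\oP}{o_{\mathbb P}}
\newcommand{\OP}{O_{\mathbb P}}
\newcommand{\one}{\mathbf 1}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
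\newcommand{\stoch}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\distr}{\stackrel{\cL}{\longrightarrow}}
\newcommand{\proofend}{\hfill\mbox{$\Box$}}

\numberwithin{equation}{section}
\theoremstyle{change} \theorembodyfont{\em}
\newtheorem{Lem}{Lemma.}[section]
\newtheorem{Thm}[Lem]{Theorem.}
\newtheorem{Cor}[Lem]{Corollary.}
\newtheorem{Def}[Lem]{Definition.}
\theorembodyfont{\rm}
\newtheorem{Rem}[Lem]{Remark.}
\allowdisplaybreaks

\begin{document}

\begin{center}
 {\bfseries\Large On scaling limits of critical affine processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a scaling theorem for families of affine processes on $\RR_+^n\times\RR^d$, where $n$ is arbitrary and the drift matrices need not tend to zero. For a single non-degenerate process $Z$ we give a necessary and sufficient condition for $\theta^{-1}Z(\theta\,\cdot)$ to have a non-trivial weak limit. For an arbitrary critical drift matrix we find the exact moment conditions under which the branching coordinates have a continuous limit, and, under finite variance, the correct norming in each spectral direction. As an application, we obtain the limit distributions of least squares estimators for the affine two-factor model in all critical cases.
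\end{abstract}

\section{Introduction}

Affine processes are standard models for interest rates, volatilities and default intensities, and they include the multi-type continuous state branching processes with immigration (CBI processes). A typical example is the two-factor model
\begin{align}\label{DD}
 \begin{cases}
  \dd Y_t=(a-bY_t)\,\dd t+\sqrt{Y_t}\,\dd W_t,\\
  \dd X_t=(m-\vartheta X_t)\,\dd t+\sqrt{Y_t}\,\dd W'_t,
 \end{cases}\qquad t\geq0,
\end{align}
with $a>0$, $b,m,\vartheta\in\RR$ and independent standard Wiener processes $W$, $W'$. The model is critical if $\min(b,\vartheta)=0$. It is then not ergodic, and the study of estimators has to start from a scaling limit.

Barczy, D\"oring, Li and Pap \cite[Theorem 2.9]{BDLP} gave sufficient conditions for $\theta^{-1}Z^{(\theta)}(\theta\,\cdot)$ to converge to a diffusion, where the $Z^{(\theta)}$ are affine processes. Their theorem requires the state space $\RR_+\times\RR^d$, drift matrices of order $1/\theta$, and a finite second moment for the state dependent jumps. For a single process, the drift matrix must therefore vanish. Accordingly, they treated least squares estimators for \eqref{DD} only when $b=\vartheta=0$. The other critical cases are listed as open in \cite{BDLP2}, and the later papers of Bolyog and Pap \cite{BolPap} and Ben Alaya et al.\ \cite{BDF} are also restricted to a special critical case.

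More is known for branching processes. Diffusion approximations with several types go back at least to Joffe and M\'etivier \cite{JofMet}. The continuity theorem of Caballero et al.\ \cite{CPU} allows any number of types, but it needs the rescaled coefficients to converge, which fails for a fixed non-zero drift matrix under the above scaling. For an irreducible critical CBI process $Y$, Barczy and Pap \cite{BarPap} proved convergence of the step processes $k^{-1}Y(\lfloor k\,\cdot\rfloor)$ under fourth moments. They conjectured that second moments suffice, and they left open whether $k^{-1}Y(k\,\cdot)$ itself converges. Reducible mean matrices have been studied for Galton--Watson processes with immigration by Foster and Ney \cite{FosNey}, by Barczy et al.\ \cite{BBP} for two types, and most recently by Barczy and Bezd\'any \cite{BarBez}. The last paper assumes second moments and a triangular mean matrix with unit diagonal, and its limits are squared Bessel processes and their iterated integrals.

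We treat all state spaces $\RR_+^n\times\RR^d$ and all critical drift matrices. In Section~\ref{S2} we extend the scaling theorem of \cite{BDLP} to drift matrices $\beta+\theta^{-1}\beta'+o(\theta^{-1})$ with $\ee^{t\beta}$ bounded (Theorem~\ref{Thm1}). We then characterize the non-degenerate affine processes for which $\theta^{-1}Z(\theta\,\cdot)$ has a non-trivial limit (Theorem~\ref{Thm2}). The exact moment condition is in general weaker than finite variance. Corollary~\ref{Cor1} settles both questions of \cite{BarPap}. Section~\ref{S3} allows $\ee^{t\beta}$ to grow polynomially. Theorem~\ref{Thm3} is a continuous time counterpart of the result of \cite{BarBez}, with an arbitrary class structure and with necessary and sufficient moment conditions. Theorem~\ref{Thm4} adds the real-valued coordinates, including Jordan blocks and imaginary eigenvalues. In Section~\ref{S4} we find the limit laws of the three estimators of \cite{BDLP} in all critical cases. Two appendices contain auxiliary results on martingales. As in \cite{BDLP}, large jumps have finite first moments throughout. We do not classify the limits with jumps that other normings can produce.

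Several ingredients are classical. The collapse onto the Perron directions appears in \cite{JofMet,BarPap}, and the averaging of fast oscillations goes back to Khasminskii \cite{Kha}. The ordering of critical classes is that of Rothblum \cite{Rot} and \cite{FosNey}, and our treatment of imaginary eigenvalues follows Chan and Wei \cite{ChaWei}.

\section{A scaling theorem and its converse}\label{S2}

Fix $n,d\in\ZZ_+$ with $N:=n+d\geq1$, and put $E:=\RR_+^n\times\RR^d$ and $I:=\{1,\dots,n\}$. The elements of $I$ are called types. We write $\langle x,y\rangle:=\sum_kx_ky_k$ also for complex vectors, $g^*$ for the conjugate transpose of $g$, and $\ii$ for the imaginary unit. Sets used as subscripts indicate subvectors and submatrices. Limits are taken as $\theta\to\infty$ unless stated otherwise. For processes, $\distr$ means weak convergence in the Skorokhod space, C-tight means tight with continuous limit points, and $\oP(1)$ stands for a process that tends to $0$ in probability, uniformly on compact intervals. The letters $C,c$ denote positive constants that do not depend on $\theta$.

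\begin{Def}\label{Def1}
Let $\alpha=(\alpha_i)_{i\in I}$, $\mu=(\mu_i)_{i\in I}$, $\alpha_0:=a$ and $\mu_0:=m$. The parameters $(a,\alpha,b,\beta,m,\mu)$ are admissible if
\begin{itemize}
\item[\rm(i)] each $\alpha_i\in\RR^{N\times N}$, $0\leq i\leq n$, is symmetric and positive semidefinite, with $(\alpha_i)_{j,j}=0$ for $j\in I\setminus\{i\}$;
\item[\rm(ii)] each $\mu_i$, $0\leq i\leq n$, is a measure on $E\setminus\{0\}$ with $\int\|\xi\|\wedge\|\xi\|^2\,\mu_i(\dd\xi)<\infty$;
\item[\rm(iii)] $b\in\RR^N$, $\beta\in\RR^{N\times N}$, and for $j\in I$ we have $b_j\geq\int\xi_j\,m(\dd\xi)$, \ $\beta_{j,k}\geq\int\xi_j\,\mu_k(\dd\xi)$ for $k\in I\setminus\{j\}$, and $\beta_{j,k}=0$ for $k>n$.
\end{itemize}
\end{Def}

By Duffie et al.\ \cite[Theorem 2.7 and Lemma 9.2]{DFS}, such parameters determine a conservative c\`adl\`ag affine process $Z=(Y,X)$ on $E$. With $x_0:=1$, its generator on $C_c^2(E)$ is
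\begin{align*}
 (\cA f)(x)=\langle f'(x),b+\beta x\rangle+\sum_{i=0}^nx_i\Big[\tr(\alpha_if''(x))
 +\int\big(f(x+\xi)-f(x)-\langle f'(x),\xi\rangle\big)\mu_i(\dd\xi)\Big].
\end{align*}
For $n=1$ this is the class considered in \cite{BDLP}. We compensate all jumps, so our $b$ is the vector $\widetilde b$ of that paper.

Put $Y_0:\equiv1$ and $A_i(t):=\int_0^tY_i(s)\,\dd s$. We may assume that
\begin{equation}\label{SDE}
 Z(t)=Z(0)+\int_0^t(b+\beta Z(s))\,\dd s+M(t),\qquad M=\sum_{i=0}^nM_i,
\end{equation}
where the $M_i$ are local martingales starting from $0$, without common jumps and with orthogonal continuous parts, $\langle M_i^{\rm c}\rangle=2\alpha_iA_i$, and the jump measure of $M_i$ has compensator $\dd A_i(t)\,\mu_i(\dd\xi)$. Indeed, let $\iota_i:\RR^N\to\RR^{(n+2)N}$ copy a vector into the blocks $1$ and $i+2$. Consider the affine process on $E\times\RR^{(n+1)N}$ with diffusion matrices $\iota_i\alpha_i\iota_i^\top$, jump measures $\mu_i\circ\iota_i^{-1}$ and drift $(b+\beta x,0,\dots,0)$. By \cite[Theorem 2.12]{DFS}, it is a semimartingale whose characteristics are given by these coefficients, so it can serve as $(Z,M_0,\dots,M_n)$. Variation of constants gives
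\begin{equation}\label{VC}
 Z(t)=\ee^{t\beta}Z(0)+\int_0^t\ee^{(t-s)\beta}\big(b\,\dd s+\dd M(s)\big).
\end{equation}

The matrix $B:=\beta_{I,I}$ has non-negative off-diagonal entries, so $\ee^{tB}\geq0$ entrywise. The first $n$ rows of $\ee^{t\beta}$ are $(\ee^{tB},0)$. If $Y(0)$ is integrable, then by \cite[Lemma 3.4]{BLP}
\begin{equation}\label{mean}
 \EE Y(t)=\ee^{tB}\EE Y(0)+\int_0^t\ee^{sB}b_I\,\dd s .
\end{equation}

Our first hypothesis is
\[
 \textbf{Condition (B):}\qquad \sup_{t\geq0}\|\ee^{t\beta}\|<\infty .
\]
Under it, $\ee^{t\beta}=\sum_\omega\ee^{\ii\omega t}P_\omega+O(\ee^{-ct})$. Here $\omega\in\RR$, and $P_\omega$ is the spectral projection of $\beta$ at $\ii\omega$ (zero if $\ii\omega$ is not an eigenvalue). Set
\[
 P:=\sum_\omega P_\omega,\qquad J:=\beta P,\qquad I_*:=\{i\in I:\text{the $i$-th row of $P$ is not zero}\}.
\]
The matrices $P$ and $J$ are real, and $\ee^{tJ}$ is bounded on $\RR$. By the Perron--Frobenius theorem, $B$ has no eigenvalue $\ii\omega\ne0$, so the first $n$ rows of $J$ vanish. A type $i$ lies outside $I_*$ exactly when the $i$-th row of $\ee^{tB}$ decays exponentially. Our second hypothesis is
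\[
 \textbf{Condition (M):}\quad \int\|P\xi\|^2\,\mu_i(\dd\xi)<\infty\ \text{ and }\ \lim_{r\to\infty}r^2\mu_i(\|\xi\|>r)=0\ \text{ for all } i\in I_* .
\]

\begin{Thm}\label{Thm1}
Let $(a,\alpha,b,\beta,m,\mu)$ be admissible and satisfy {\rm(B)} and {\rm(M)}. For $\theta>0$ let $Z^{(\theta)}$ be an affine process on $E$ with admissible parameters $(a^{(\theta)},\alpha^{(\theta)},b^{(\theta)},\beta^{(\theta)},m,\mu)$. Suppose that
\[
 \theta^{-1}a^{(\theta)}\to a,\quad \alpha^{(\theta)}\to\alpha,\quad b^{(\theta)}\to b,\quad \theta(\beta^{(\theta)}-\beta)\to\beta',\quad \theta^{-1}Z^{(\theta)}(0)\distr\zeta,
\]
where $P\zeta=\zeta$ almost surely. Then
\[
 \big(\theta^{-1}\ee^{-\theta tJ}Z^{(\theta)}(\theta t)\big)_{t\in\RR_+}\distr(\cZ(t))_{t\in\RR_+}.
\]
Here $\cZ=(\cY,\cX)$ is the continuous $E$-valued process, unique in law, with
\begin{equation}\label{limit}
 \cZ(t)=\zeta+\int_0^t\Big(P_0b+\sum_\omega P_\omega\beta'P_\omega\cZ(s)\Big)\dd s+\cM(t),
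\end{equation}
where $\cM$ is a continuous local martingale starting from $0$ such that
\begin{gather*}
 \langle\cM\rangle_t=2t\sum_\omega P_\omega aP_\omega^*+\sum_{i\in I_*}\Gamma_i\int_0^t\cY_i(s)\,\dd s,\\
 \Gamma_i:=\sum_\omega\Big(2P_\omega\alpha_iP_\omega^*+\int(P_\omega\xi)(P_\omega\xi)^*\,\mu_i(\dd\xi)\Big).
\end{gather*}
\end{Thm}

\begin{Rem}
(i) If $\ee^{t\beta}$ converges as $t\to\infty$, then $J=0$ and $P=P_0$ is its limit. Theorem 2.9 of \cite{BDLP} is the case $n=1$, $\beta=0$.

\noindent(ii) Remark 2.11 of \cite{BDLP} explains the restriction to $n=1$ by a two-type example whose rescaled generators diverge. In that example $\beta$ has zero diagonal and a positive off-diagonal entry, so (B) fails. The rescaled generators diverge in Theorem~\ref{Thm1} as well, unless $\beta=0$. For this reason we work with \eqref{VC}.\proofend
\end{Rem}

\noindent{\bf Proof of Theorem \ref{Thm1}.}
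By Skorokhod's representation theorem, it is enough to consider deterministic initial values $z_\theta:=\theta^{-1}Z^{(\theta)}(0)\to z=Pz$. Put $Z_\theta(t):=\theta^{-1}Z^{(\theta)}(\theta t)$, and define $Y_\theta$, $M_\theta$ and $M_{\theta,i}$ in the same way. Let $\beta'_\theta:=\theta(\beta^{(\theta)}-\beta)$ and $Q:={\rm Id}-P$. By \eqref{VC},
\begin{equation}\label{VC2}
\begin{split}
 Z_\theta(t)&=\ee^{\theta t\beta}z_\theta+\int_0^t\ee^{\theta(t-s)\beta}\big(b^{(\theta)}+\beta'_\theta Z_\theta(s)\big)\dd s
 +\ee^{\theta tJ}\int_0^t\ee^{-\theta sJ}P\,\dd M_\theta(s)+G_\theta(t),\\
 G_\theta(t)&:=\int_0^t\ee^{\theta(t-s)\beta}Q\,\dd M_\theta(s).
\end{split}
\end{equation}
Fix $T>0$.

\smallskip\noindent{\em Step 1: the slow noise.}
By \eqref{mean}, $\EE Y_\theta$ satisfies the first $n$ rows of \eqref{VC2} without the stochastic integrals. Condition (B) and Gronwall's inequality give $\EE Y_{\theta,i}(t)\leq C$ for $t\leq T$. Inserting this bound into the same equation gives
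\[
 \EE Y_{\theta,i}(t)\leq C(\ee^{-c\theta t}+\theta^{-1}),\qquad t\leq T,\quad i\in I\setminus I_* .
\]
Hence $\EE A_i^{(\theta)}(\theta T)$ is $O(\theta^2)$ for $i\in I_*$, and $O(\theta)$ for all other $i$, including $i=0$.

Let $M_\theta^\flat$ be the sum of the $M_{\theta,i}$, $i\in I\setminus I_*$, and of the purely discontinuous part of $M_{\theta,0}$. By Lemma~\ref{LemA1}(i),(ii), $\int g_\theta\,\dd M_\theta^\flat=\oP(1)$ for all uniformly bounded, deterministic, continuous $g_\theta$. Therefore
\[
 \int_0^t\ee^{-\theta sJ}P\,\dd M_\theta(s)=L_\theta(t)+\oP(1),\qquad L_\theta(t):=\int_0^t\ee^{-\theta sJ}P\,\dd(M_\theta-M_\theta^\flat)(s).
\]
Put $D_{\theta,i}:=2P\alpha_i^{(\theta)}P^\top+\int(P\xi)(P\xi)^\top\mu_i(\dd\xi)$, which is finite by (M). Then
\begin{equation}\label{bracket}
 \langle L_\theta\rangle_t=\int_0^t\ee^{-\theta sJ}\Big(2\theta^{-1}Pa^{(\theta)}P^\top+\sum_{i\in I_*}Y_{\theta,i}(s)D_{\theta,i}\Big)\ee^{-\theta sJ^\top}\dd s .
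\end{equation}
In particular, $\EE\sup_{t\leq T}\|L_\theta(t)\|^2\leq C$.

\smallskip\noindent{\em Step 2: the fast noise.}
Fix $R>0$ and let $\tau:=T\wedge\inf\{t:\|Z_\theta(t)\|\geq R\}$. We claim that
\begin{equation}\label{fast}
 \sup_{t\leq\tau}\|G_\theta(t)\|\stoch0 .
\end{equation}
By Lemma~\ref{LemA2}, it suffices to show that $\osc_\theta(M_\theta(\cdot\wedge\tau))\stoch0$. The contribution of $M_\theta^\flat$ tends to $0$ by Step 1. So does that of $M_{\theta,0}^{\rm c}$, which is a Wiener process with bounded covariance. Let $i\in I_*$. The tail condition in (M) yields
\[
 \int_{\|\xi\|>\theta}\|\xi\|\,\dd\mu_i=o(\theta^{-1}),\quad
 \int_{\|\xi\|\leq\theta}\|\xi\|^2\,\dd\mu_i=O(\log\theta),\quad
 \int_{\|\xi\|\leq\theta}\|\xi\|^4\,\dd\mu_i=o(\theta^2).
\]
Write $M_{\theta,i}(\cdot\wedge\tau)=M'+M''$, where $M''$ is the compensated sum of the jumps of norm greater than $1$. By the first estimate, the expected total variation of $M''$ is $o(1)$. Before $\tau$, the process $A_i^{(\theta)}(\theta\,\cdot)$ increases by at most $R\theta$ on an interval of length $1/\theta$. Burkholder's inequality
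\[
 \EE\sup\|L\|^4\leq C\EE\Big[(\tr\langle L\rangle)^2+\sum\|\Delta L\|^4\Big]
\]
therefore gives, uniformly in $k$,
\[
 \EE\sup_{s\leq1/\theta}\|M'(k/\theta+s)-M'(k/\theta)\|^4\leq O(\theta^{-2}\log^2\theta)+\theta^{-4}R\theta\,o(\theta^2)=o(\theta^{-1}).
\]
Summing over $0\leq k\leq\theta T$, we get $\EE\osc_\theta(M')^4\to0$. This proves \eqref{fast}.

\smallskip\noindent{\em Step 3: removal of the stopping time.}
By \eqref{VC2}, \eqref{fast} and Gronwall's inequality,
\[
 \|Z_\theta(\tau)\|\leq C\Big(1+\sup_{t\leq T}\|L_\theta(t)\|\Big)+\oP(1),
\]
where $C$ does not depend on $R$. Hence $\limsup_\theta\PP(\sup_{t\leq T}\|Z_\theta(t)\|>R)\leq C/R^2$. Together with \eqref{fast}, this gives $G_\theta=\oP(1)$. Apply $Q$ to \eqref{VC2}. Since $Qz_\theta\to0$ and $\|Q\ee^{t\beta}\|\leq C\ee^{-ct}$, we obtain $QZ_\theta=\oP(1)$. Thus $\widetilde Z_\theta(t):=\ee^{-\theta tJ}Z_\theta(t)$ satisfies
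\begin{equation}\label{slow}
 \widetilde Z_\theta(t)=z+\int_0^t\ee^{-\theta sJ}P\big(b+\beta'\ee^{\theta sJ}P\widetilde Z_\theta(s)\big)\dd s+L_\theta(t)+\oP(1).
\end{equation}
Its first $n$ coordinates are $Y_\theta$.

\smallskip\noindent{\em Step 4: the limit.}
The integrands in \eqref{bracket} and \eqref{slow} are bounded in probability, uniformly on $[0,T]$. Moreover, $L_\theta$ satisfies the Lindeberg condition \eqref{Lind}, whose left-hand side at time $T$ has expectation at most $C\sum_{i\in I_*}\int_{C\|P\xi\|>\varepsilon\theta}\|P\xi\|^2\,\dd\mu_i$. By Lemma~\ref{LemB1}, the triple $(\widetilde Z_\theta,L_\theta,\langle L_\theta\rangle)$ is C-tight, and each limit point has the form $(\cZ,\cM,\langle\cM\rangle)$ with a continuous local martingale $\cM$.

If $f_\theta\to f$ locally uniformly and $f$ is continuous, then by the Riemann--Lebesgue lemma
\begin{equation}\label{RL}
 \int_0^t\ee^{\ii\omega\theta s}f_\theta(s)\,\dd s\to\one_{\{\omega=0\}}\int_0^tf(s)\,\dd s\qquad\text{locally uniformly in $t$.}
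\end{equation}
Substitute $\ee^{sJ}P=\sum_\omega\ee^{\ii\omega s}P_\omega$ into \eqref{bracket} and \eqref{slow}, and apply \eqref{RL} on a Skorokhod representation. This shows that $\cZ$ and $\langle\cM\rangle$ are as stated. By Lemma~\ref{LemB2}, all limit points have the same law.\proofend

\medskip

For a converse we must exclude directions in which there is no randomness, since the action of $\beta$ in such directions may be invisible in the process.

\begin{Def}
An affine process is non-degenerate if, for $Z(0)=0$, the law of $Z(1)$ is not concentrated on an affine hyperplane.
\end{Def}

Suppose that $Z$ is non-degenerate and $Z(0)=0$. Then $\EE Y(1)$ has strictly positive coordinates. By \eqref{mean}, $\EE Y(t)$ is non-decreasing and $\EE Y(k)=\sum_{j<k}\ee^{jB}\EE Y(1)$. The entries of $\ee^{tB}$ are non-negative exponential polynomials, so
\begin{equation}\label{rows}
 \text{$\EE Y_i$ is bounded}\iff\text{the $i$-th row of $\ee^{tB}$ decays exponentially.}
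\end{equation}

\begin{Thm}\label{Thm2}
Let $Z$ be a non-degenerate affine process on $E$ with admissible parameters $(a,\alpha,b,\beta,m,\mu)$, and put $Z_\theta(t):=\theta^{-1}Z(\theta t)$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] For $Z(0)=0$, the processes $Z_\theta$ converge weakly to a c\`adl\`ag process $\cZ=(\cY,\cX)$ which is non-trivial in the following sense: $\PP(\cY_i\equiv0)<1$ for every type $i$ such that $\EE Y_i$ is unbounded.
\item[\rm(b)] Conditions {\rm(B)} and {\rm(M)} hold, and for every $i\in I_*$ we have $J\alpha_i=0$ and $J\xi=0$ for $\mu_i$-almost all $\xi$.
\end{itemize}
In this case $Z_\theta\distr\cZ$ for every law of $Z(0)$, where $\cZ(t)=tP_0b+\cM(t)$ and $\cM$ is a continuous local martingale with $\cM(0)=0$ and $\langle\cM\rangle_t=\sum_{i\in I_*}\Gamma_i\int_0^t\cY_i(s)\,\dd s$.
\end{Thm}

\begin{Rem}
The theorem is false without non-triviality in (a). Take $n=1$, $d=0$, $b=1$, $\mu_1(\dd\xi)=\one_{\{\xi>\ee\}}(\xi\log\xi)^{-2}\dd\xi$, all other parameters zero, and $Y(0)=0$. Then $\EE Y(t)=t$ and (M) fails. Until its first jump greater than $\theta$, the process $Y$ can be coupled with the CBI process $Y'$ that has jump measure $\one_{\{\xi\leq\theta\}}\mu_1$ and drift $1-Y'/\log\theta$. Since $\EE Y'\leq\log\theta$, such a jump occurs before time $\theta T$ with probability $O(1/\log\theta)$. The drift of $(Y')^2$ is at most $C\theta(\log\theta)^{-2}Y'$, so optional stopping gives $\PP(\sup_{t\leq\theta T}Y'(t)>\varepsilon\theta)=O(1/\log\theta)$. Hence $Z_\theta\distr0$.\proofend
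\end{Rem}

\noindent{\bf Proof of Theorem \ref{Thm2}.}
Assume (b). Theorem~\ref{Thm1} applies to the constant family $Z^{(\theta)}=Z$, and the limits $a$, $\beta'$ and $\zeta$ in that theorem are zero. Only $\omega=0$ contributes to $\Gamma_i$, so $\cZ=P_0\cZ$. Therefore
\[
 Z_\theta(t)-\widetilde Z_\theta(t)=\sum_{\omega\ne0}(\ee^{\ii\omega\theta t}-1)P_\omega\widetilde Z_\theta(t)=\oP(1),
\]
and $Z_\theta\distr\cZ$. For $Z(0)=0$ we have $\EE Y_i(t)=t(P_0b)_i+O(1)$. If this is unbounded, then $\cY_i$ has a non-zero drift. This proves (a) and the last assertion.

Now assume (a), and let $I_\infty$ be the set of types with unbounded mean. Since $\theta^{-2}A_i(\theta T)\distr\int_0^T\cY_i(s)\,\dd s$, there are $T,\delta>0$ such that, for large $\theta$,
\begin{equation}\label{clock}
 \PP\big(A_i(\theta T)\geq\delta\theta^2\big)\geq\delta,\qquad i\in I_\infty .
\end{equation}
For the other indices $i\in\{0,\dots,n\}$ we have $\EE A_i(t)=O(t)$. As before, integrals of uniformly bounded deterministic continuous functions with respect to these $M_{\theta,i}$ are $\oP(1)$.

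\smallskip\noindent{\em Step 1: a tail bound and the range of the limit.}
Choose $R$ such that, for large $\theta$, the probability that $Z_\theta$ has a jump of norm greater than $R$ in $[0,T]$ is at most $\delta/2$. Lemma~\ref{LemA1}(iii) and \eqref{clock} give $\delta\theta^2\mu_i(\|\xi\|>R\theta)\leq1$. Thus
\begin{equation}\label{tail}
 \mu_i(\|\xi\|>r)=O(r^{-2}),\qquad i\in I_\infty .
\end{equation}
All the variables $\theta^{-2}A_i(\theta t)$ are bounded in probability. Stopping when they become large and using Lemma~\ref{LemA1}(i),(ii), we get $\theta^{-1}M_\theta=\oP(1)$. By \eqref{SDE},
\[
 \beta\int_0^tZ_\theta(s)\,\dd s=\theta^{-1}\big(Z_\theta(t)-bt-M_\theta(t)\big)=\oP(1).
\]
Hence, almost surely,
\begin{equation}\label{kernel}
 \beta\cZ\equiv0 .
\end{equation}

\noindent{\em Step 2: noise in the critical directions.}
Let $\beta^\top u=\ii\omega u$ with $\omega\in\RR$, and set
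\[
 s_i(r):=2u^*\alpha_iu+\int_{|\langle u,\xi\rangle|\leq r}|\langle u,\xi\rangle|^2\,\mu_i(\dd\xi).
\]
We claim that, for $i\in I_\infty$,
\begin{equation}\label{claim}
 s_i(\infty)<\infty,\qquad\text{and}\qquad s_i(\infty)=0\ \text{ if $u$ is in the range of $\beta^\top$.}
\end{equation}
By \eqref{VC},
\begin{equation}\label{mode}
 \sum_{i\in I_\infty}\int_0^t\ee^{-\ii\omega\theta s}\langle u,\dd M_{\theta,i}(s)\rangle
 =\ee^{-\ii\omega\theta t}\langle u,Z_\theta(t)\rangle-\one_{\{\omega=0\}}\langle u,b\rangle t+\oP(1).
\end{equation}
Remove from the left-hand side the compensated sum of its jumps of modulus greater than $1$, and call the rest $L_\theta$. By \eqref{tail}, $\theta\int_{|\langle u,\xi\rangle|>\theta}|\langle u,\xi\rangle|\,\dd\mu_i=O(1)$. With the stopping used in Step 1, it follows that the total variation of the removed part on $[0,T]$ is bounded in probability. Hence so is $\sup_{t\leq T}|L_\theta(t)|$.

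If $\sigma$ is the first time that $|L_\theta|\geq R'$, then $\EE\langle L_\theta,\overline{L_\theta}\rangle_{T\wedge\sigma}\leq(R'+1)^2$. Since $R'$ is arbitrary,
\[
 \langle L_\theta,\overline{L_\theta}\rangle_T=\sum_{i\in I_\infty}s_i(\theta)\,\theta^{-2}A_i(\theta T)
\]
is bounded in probability. By \eqref{clock}, $s_i(\infty)<\infty$.

Consequently, Lemma~\ref{LemB1} applies to the real and imaginary parts of the left-hand side of \eqref{mode}. If $u$ is in the range of $\beta^\top$, then $\langle u,\cZ\rangle\equiv0$ by \eqref{kernel}, so this martingale tends to a linear function. The limit is a continuous local martingale of finite variation, hence its bracket vanishes. Thus $\sum_{i\in I_\infty}s_i(\infty)\theta^{-2}A_i(\theta T)\stoch0$, and \eqref{clock} completes the proof of \eqref{claim}.

\smallskip\noindent{\em Step 3: no eigenvalue has positive real part.}
Suppose that $\beta^\top u=\lambda u$, $u\ne0$, where $\rho:=\operatorname{Re}\lambda>0$ is maximal. For $i\in I_\infty$ we have $\EE Y_i(t)=O(\ee^{5\rho t/4})$ and, by \eqref{tail} and Lemma~\ref{LemA1}(ii), $q_i(\ee^{-\lambda t}u^\top)=O(\ee^{-3\rho t/2})$. For the other $i$, the mean is bounded and $q_i(\ee^{-\lambda t}u^\top)=O(\ee^{-\rho t})$. By Lemma~\ref{LemA1}(i), the martingale
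\[
 \int_0^t\ee^{-\lambda s}\langle u,\dd M(s)\rangle=\ee^{-\lambda t}\langle u,Z(t)\rangle-\langle u,b\rangle\int_0^t\ee^{-\lambda s}\,\dd s
\]
is uniformly integrable. Since $Z(t)=\OP(t)$, its limit is the constant $-\langle u,b\rangle/\lambda$. Hence the martingale is constant, and $\langle u,Z(1)\rangle$ is deterministic. This contradicts non-degeneracy.

\smallskip\noindent{\em Step 4: $\ee^{tB}$ is bounded.}
By \eqref{kernel} and non-triviality, a sum of finitely many values of $\cY$ gives a vector $y\in\RR_+^n$ with $By=0$ and $y_i>0$ for $i\in I_\infty$. Since $\ee^{tB}y=y$, the columns of $\ee^{tB}$ indexed by $I_\infty$ are bounded. If $i\ne j$ and $B_{i,j}>0$, then $(\ee^B)_{i,j}>0$ and $\EE Y_i(t+1)\geq(\ee^B)_{i,j}\EE Y_j(t)$. Hence $B_{i,j}=0$ whenever $i\notin I_\infty$ and $j\in I_\infty$. So $\ee^{tB}$ is block triangular. One diagonal block is bounded, and the other decays exponentially by \eqref{rows}. The off-diagonal block is a convolution of the two, and is therefore bounded.

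\smallskip\noindent{\em Step 5: eigenvalues on the imaginary axis are semisimple.}
Suppose that $\beta^\top u=\ii\omega u$ and $\beta^\top w=\ii\omega w+u$ with $u\ne0$. Then $u$ is in the range of $\beta^\top$, whether or not $\omega=0$. By \eqref{claim}, $q_i(u^\top)=0$ for $i\in I_\infty$.

Let $\widehat Z$ equal $Z$ on $[0,1]$ and evolve afterwards with the parameters $(0,\alpha,0,\beta,0,\mu)$. By \eqref{mean}, \eqref{rows} and Step 4, $\EE\widehat Y_i$ is bounded for all $i\in I$, and integrable on $\RR_+$ for $i\in I\setminus I_\infty$. By Lemma~\ref{LemA1}(i), the process $U(t):=\ee^{-\ii\omega t}\langle u,\widehat Z(t)\rangle$, $t\geq1$, is a uniformly integrable martingale. Its limit $U(\infty)$ is not constant, because $U(1)$ is not. Further,
\[
 \ee^{-\ii\omega t}\langle w,\widehat Z(t)\rangle=\ee^{-\ii\omega}\langle w,Z(1)\rangle+\int_1^tU(s)\,\dd s+\int_1^t\ee^{-\ii\omega s}\langle w,\dd\widehat M(s)\rangle ,
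\]
and the last term is $o(t)$ in $L^1$ by Lemma~\ref{LemA1}(i),(ii). Hence
\begin{equation}\label{clan}
 t^{-1}\ee^{-\ii\omega t}\langle w,\widehat Z(t)\rangle\stoch U(\infty)\qquad\text{as } t\to\infty .
\end{equation}

We now use the skew convolution structure of affine processes (see Dawson and Li \cite{DawLi}). Started from $x$, the process has characteristic function $\exp\{\phi(t,\cdot)+\langle x,\psi(t,\cdot)\rangle\}$, where $\psi$ does not depend on $(a,b,m)$ and $\phi=0$ if these parameters vanish \cite[Theorem 2.7]{DFS}. By the Markov property at time $1$, the law of $Z(k)$ is the convolution of the laws of $Z(k-1)$ and $\widehat Z(k)$. By induction, it is the convolution of the laws of $\widehat Z(1),\dots,\widehat Z(k)$.

Let $\eta_1,\eta_2,\dots$ be independent, with $\eta_j$ distributed as the difference of two independent copies of $\langle w,\widehat Z(j)\rangle$. Since $Z(k)=\OP(k)$, we have $\sum_{j\leq k}\eta_j=\OP(k)$. On the other hand, \eqref{clan} gives an $\varepsilon>0$ with $\PP(|\eta_j|>\varepsilon j)\geq\varepsilon$ for large $j$. Hence $k^{-2}\sum_{j\leq k}|\eta_j|^2\to\infty$ in probability. The $\eta_j$ are symmetric, so we may multiply them by independent random signs. The Paley--Zygmund inequality with respect to these signs gives
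\[
 \PP\Big(\Big|\sum_{j\leq k}\eta_j\Big|^2\geq\frac12\sum_{j\leq k}|\eta_j|^2\Big)\geq\frac1{12},
\]
which is a contradiction.

\smallskip\noindent{\em Step 6: conclusion.}
Steps 3 and 5 prove (B), and then $I_\infty=I_*$ by \eqref{rows}. Applying \eqref{claim} to the rows of the $P_\omega$ gives the first part of (M) and the two conditions involving $J$. The expected number of jumps of $P_0Z_\theta$ in $[0,T]$ with norm greater than $\varepsilon$ is
\[
 \sum_{i=0}^n\EE A_i(\theta T)\,\mu_i(\|P_0\xi\|>\varepsilon\theta)=O(\theta^2)\,o(\theta^{-2})+O(\theta)\,o(\theta^{-1})\to0 .
\]
So $P_0\cZ$ is continuous, and it equals $\cZ$ by \eqref{kernel}. Hence the largest jump of $Z_\theta$ in $[0,T]$ tends to $0$ in probability. Lemma~\ref{LemA1}(iii) and \eqref{clock} now give $\theta^2\mu_i(\|\xi\|>\theta)\to0$ for $i\in I_*$.\proofend

\medskip

The following special case answers the questions of Barczy and Pap \cite{BarPap}. It needs no second moment of $m$ and no moment of the initial value.

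\begin{Cor}\label{Cor1}
Let $d=0$, and let $\beta$ be irreducible with Perron root $0$. Let $r$ and $v$ be positive right and left null vectors of $\beta$ with $\langle v,r\rangle=1$. If $\int\|\xi\|^2\,\mu_i(\dd\xi)<\infty$ for all $i\in I$, then $\theta^{-1}Y(\theta\,\cdot)\distr r\,\cU$ for every initial law. Here $\cU(0)=0$ and, with a standard Wiener process $\cW$,
\[
 \dd\cU=\langle v,b\rangle\,\dd t+\sigma\sqrt{\cU}\,\dd\cW,\qquad
 \sigma^2:=\sum_{i\in I}r_i\Big(2\langle\alpha_iv,v\rangle+\int\langle v,\xi\rangle^2\,\mu_i(\dd\xi)\Big).
\]
If $Y$ is non-degenerate and $Y(0)=0$, then the moment condition is also necessary for convergence to a non-trivial limit.
\end{Cor}

\noindent{\bf Proof.}
We have $\ee^{t\beta}\to P=rv^\top$, so $J=0$ and $I_*=I$. Since $\langle v,\xi\rangle$ is comparable to $\|\xi\|$ on $\RR_+^n$, Condition (M) is the stated moment condition. Apply Theorems~\ref{Thm1} and~\ref{Thm2}.\proofend

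\section{Scaling limits for an arbitrary critical drift matrix}\label{S3}

Throughout this section $Z$ is non-degenerate and no eigenvalue of $\beta$ has positive real part. Condition (B) is not assumed.

\subsection{Preparations: the levels of the types}

Draw an edge from type $j$ to type $i\ne j$ if $B_{i,j}>0$. The strongly connected components of this graph are called classes. A class $K$ is critical if the Perron root of $B_{K,K}$ is $0$. Otherwise $B_{K,K}$ is stable, that is, its eigenvalues have negative real parts. The level $\ell_i$ of a type $i$ is the largest number of critical classes met by a path ending in $i$, the class of $i$ included. We also put $\ell_0:=0$.

Let $I_\ell$ be the set of types of level $\ell$, and abbreviate $x_{[\ell]}:=x_{I_\ell}$ and $B_{[\ell,k]}:=B_{I_\ell,I_k}$. Levels do not decrease along edges. Hence $B_{[\ell,k]}=0$ for $k>\ell$ and, by Definition~\ref{Def1}, $(M_i)_{[\ell]}=0$ for $\ell_i>\ell$. In particular, $(Y_{[0]},\dots,Y_{[\ell]})$ is itself a non-degenerate CBI process. The matrix $B_{[0,0]}$ is stable. The vector $\bar y:=-B_{[0,0]}^{-1}b_{[0]}$ is the increasing limit of $\EE Y_{[0]}(t)$ for $Z(0)=0$, so it is strictly positive.

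Let $\ell\geq1$. By the definition of levels, a critical class $K\subset I_\ell$ receives no edge from $I_\ell\setminus K$, and it receives an edge from $I_{\ell-1}$ if $\ell\geq2$. Let $H$ be the set of types in $I_\ell$ outside the critical classes, so that $B_{H,H}$ is stable. Choose positive left and right null vectors $v_K$ and $r_K$ of $B_{K,K}$ with $\langle v_K,r_K\rangle=1$. Extend $v_K$ by zero. Extend $r_K$ to $I_\ell$ by $-B_{H,H}^{-1}B_{H,K}r_K\geq0$ on $H$ and by zero on the other critical classes. These are null vectors of $B_{[\ell,\ell]}$, and the Perron--Frobenius theorem gives
\begin{equation}\label{Pi}
 \ee^{tB_{[\ell,\ell]}}=\Pi_\ell+O(\ee^{-ct}),\qquad \Pi_\ell:=\sum_{K\subset I_\ell}r_Kv_K^\top .
\end{equation}
Here and below, $K$ runs over critical classes. Every type in $H$ can be reached within $I_\ell$ from a critical class, so $\sum_{K\subset I_\ell}r_K$ is strictly positive.

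For $K\subset I_1$ put
\[
 c_K:=\langle v_K,b_{[1]}+B_{[1,0]}\bar y\rangle,\qquad
 \sigma_K^2:=\sum_{i\in K}r_{K,i}\Big(2\langle\alpha_iv_K,v_K\rangle+\int\langle v_K,\xi\rangle^2\,\mu_i(\dd\xi)\Big).
\]
We have $c_K>0$, since otherwise $\EE Y_K\equiv0$ for $Z(0)=0$. If all $\sigma_K$ are finite, take independent standard Wiener processes $\cW_K$ and define
\begin{equation}\label{cY}
\begin{gathered}
 \dd\cU_K=c_K\,\dd t+\sigma_K\sqrt{\cU_K}\,\dd\cW_K,\qquad\cU_K(0)=0,\\
 \cY_0:\equiv1,\qquad\cY_{[0]}:\equiv\bar y,\qquad\cY_{[1]}:=\sum_{K\subset I_1}r_K\,\cU_K,\\
 \cY_{[\ell]}(t):=\Pi_\ell B_{[\ell,\ell-1]}\int_0^t\cY_{[\ell-1]}(s)\,\dd s,\qquad\ell\geq2 .
\end{gathered}
\end{equation}
For $t>0$, the variable $\cU_K(t)$ is gamma distributed or a positive constant. By induction on the level,
\begin{equation}\label{pos}
 \PP(\cY_i(t)>0)=1,\qquad\EE\cY_i(t)=t^{\ell_i}\EE\cY_i(1)<\infty,\qquad t>0,\quad0\leq i\leq n .
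\end{equation}

\subsection{The branching coordinates}

\begin{Thm}\label{Thm3}
The following are equivalent.
\begin{itemize}
\item[\rm(a)] For $Z(0)=0$, the processes $(\theta^{-\ell_i}Y_i(\theta\,\cdot))_{i\in I\setminus I_0}$ converge weakly to a continuous process none of whose coordinates is almost surely identically zero.
\item[\rm(b)] We have $\int\xi_j^2\,\mu_i(\dd\xi)<\infty$ whenever $i$ and $j$ belong to the same critical class of level $1$, and
\begin{equation}\label{weak}
 \lim_{r\to\infty}r^{1+1/\ell}\mu_i(\xi_j>r)=0,\qquad i,j\in I_\ell,\quad\ell\geq1 .
\end{equation}
\end{itemize}
In this case the convergence holds for every initial law, and the limit is $(\cY_i)_{i\in I\setminus I_0}$, as defined in \eqref{cY}.
\end{Thm}

\begin{Rem}
Second moments are thus needed only inside the critical classes of level $1$. Continuity cannot be omitted from (a). For example, let $Y_1$ be a squared Bessel process of positive dimension. Let $Y_2$ have drift $Y_1$, no diffusion part, and jump measure $\xi_2^{-5/2}\dd\xi_2$ on the second axis. Started from $0$, the process $(\theta^{-1}Y_1(\theta\,\cdot),\theta^{-2}Y_2(\theta\,\cdot))$ has the same parameters, and hence the same law, for all $\theta$. Yet \eqref{weak} fails.\proofend
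\end{Rem}

\noindent{\bf Proof of Theorem \ref{Thm3}.}
First consider the CBI process $(Y_{[0]},Y_{[1]})$. By \eqref{Pi}, it satisfies (B), with $J=0$, $I_*=I_1$ and
\[
 Px=\big(0,\ \Pi_1(x_{[1]}-B_{[1,0]}B_{[0,0]}^{-1}x_{[0]})\big).
\]
Let $i\in I_1$. For $\mu_i$-almost all $\xi$ we have $\xi_{[0]}=0$, and $\langle v_K,\xi\rangle=0$ unless $i\in K$. Likewise, $\alpha_iv_K=0$ unless $i\in K$. Hence Condition (M) for this process is exactly the part of (b) that concerns level $1$. If it holds, then the limit in Theorem~\ref{Thm2} is $(0,\sum_Kr_K\cU_K)$. Indeed, the limit lies in the range of $P$, its coefficient $\cU_K$ along $r_K$ has drift $c_K$, and $\dd\langle\cU_K,\cU_{K'}\rangle=\one_{\{K=K'\}}\sigma_K^2\cU_K\,\dd t$.

Assume (b). By conditioning, we may suppose that $Z(0)$ is deterministic. From \eqref{mean} and \eqref{Pi}, by induction on the level,
\begin{equation}\label{growth}
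 \EE Y_i(t)\leq C(1+t)^{\ell_i},\qquad0\leq i\leq n .
\end{equation}
Let $\ell\geq2$, and suppose that joint convergence is known for the levels $1,\dots,\ell-1$. By \eqref{SDE},
\begin{gather*}
 \theta^{-\ell}Y_{[\ell]}(\theta t)=\theta^{-\ell}\ee^{\theta tB_{[\ell,\ell]}}Y_{[\ell]}(0)+\int_0^t\ee^{\theta(t-s)B_{[\ell,\ell]}}\,\dd V_\theta(s),\\
 V_\theta(t):=\theta^{-\ell}\Big(\theta t\,b_{[\ell]}+\sum_{k<\ell}B_{[\ell,k]}\int_0^{\theta t}Y_{[k]}(s)\,\dd s+\sum_{i:\,\ell_i\leq\ell}(M_i)_{[\ell]}(\theta t)\Big).
\end{gather*}
Let $g$ be the coordinate projection onto $I_\ell$. If $\ell_i<\ell$, then $\EE A_i(\theta T)=O(\theta^\ell)$ and $q_i(\theta^{-\ell}g)=o(\theta^{-\ell})$. If $\ell_i=\ell$, then $\EE A_i(\theta T)=O(\theta^{\ell+1})$ and $q_i(\theta^{-\ell}g)=o(\theta^{-\ell-1})$, by \eqref{weak} and Lemma~\ref{LemA1}(ii) with $p=1+1/\ell$. By Lemma~\ref{LemA1}(i), all martingale terms of $V_\theta$ are therefore $\oP(1)$. Using \eqref{growth} for $k\leq\ell-2$, we get
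\[
 V_\theta(t)=B_{[\ell,\ell-1]}\int_0^t\theta^{-(\ell-1)}Y_{[\ell-1]}(\theta s)\,\dd s+\oP(1).
\]
In particular, $V_\theta$ is C-tight. Lemma~\ref{LemA2}, applied to $\ee^{tB_{[\ell,\ell]}}-\Pi_\ell$, gives $\theta^{-\ell}Y_{[\ell]}(\theta\,\cdot)=\Pi_\ell V_\theta+\oP(1)$. This completes the induction, and (a) follows from \eqref{pos}.

Assume (a). Theorem~\ref{Thm1} with $P=0$ gives
\begin{equation}\label{zero}
 \theta^{-1}Y_{[0]}(\theta\,\cdot)=\oP(1).
\end{equation}
So $(Y_{[0]},Y_{[1]})$ satisfies (a) of Theorem~\ref{Thm2}, which yields the part of (b) that concerns level $1$. Now let $i,j\in I_\ell$. There are $T,\delta>0$ with $\PP(A_i(\theta T)\geq\delta\theta^{\ell+1})\geq\delta$ for large $\theta$. Since the limit is continuous, the probability that $Y_j$ has a jump greater than $\theta^\ell$ in $[0,\theta T]$ tends to $0$. Lemma~\ref{LemA1}(iii) gives $\theta^{\ell+1}\mu_i(\xi_j>\theta^\ell)\to0$, which is \eqref{weak}.\proofend

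\subsection{All spectral directions}

Suppose now that the matrices
\[
 \Sigma_i:=2\alpha_i+\int\xi\xi^\top\,\mu_i(\dd\xi),\qquad0\leq i\leq n,
\]
are finite. Then $\langle M_i\rangle=\Sigma_iA_i$, and (b) of Theorem~\ref{Thm3} holds. Take independent processes $\cW_{i,\omega}$, $0\leq i\leq n$, $\omega\geq0$, as follows. The process $\cW_{i,0}$ is a Wiener process in $\RR^N$ with covariance $\Sigma_i$. For $\omega>0$, the real and imaginary parts of $\cW_{i,\omega}$ are independent Wiener processes with covariance $\Sigma_i/2$. In \eqref{cY} we choose $\sigma_K\cW_K=\sum_{i\in K}\sqrt{r_{K,i}}\,\langle v_K,\cW_{i,0}\rangle$.

Let $u\ne0$ be a generalized eigenvector of $\beta^\top$ for an eigenvalue $\ii\omega$ with $\omega\geq0$. (Negative $\omega$ are covered by conjugation.) Put $u_k:=(\beta^\top-\ii\omega)^ku$ for $k\in\ZZ_+$, and
\[
 \kappa(u):=\max\Big(\Big\{k+\frac{\ell_i+1}2:\Sigma_iu_k\ne0\Big\}\cup\big\{k+1:\omega=0,\ \langle u_k,b\rangle\ne0\big\}\Big).
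\]
Finally, define
\[
 \cZ_u(t):=\one_{\{\omega=0\}}\!\!\sum_{k:\,k+1=\kappa(u)}\!\frac{\langle u_k,b\rangle\,t^{k+1}}{(k+1)!}
 +\!\!\sum_{i,k:\,k+\frac{\ell_i+1}2=\kappa(u)}\int_0^t\frac{(t-s)^k}{k!}\sqrt{\cY_i(s)}\,\langle u_k,\dd\cW_{i,\omega}(s)\rangle .
\]

\begin{Thm}\label{Thm4}
Suppose that $\Sigma_0,\dots,\Sigma_n$ are finite, and let $Z(0)$ have any law.

\noindent{\rm(i)} Jointly for any finite set of vectors $u$ as above, each with its own $\omega$,
\[
 \big(\theta^{-\kappa(u)}\ee^{-\ii\omega\theta t}\langle u,Z(\theta t)\rangle\big)_{t\in\RR_+}\distr(\cZ_u(t))_{t\in\RR_+}.
\]
This holds jointly with the convergence in Theorem~\ref{Thm3} and with $\theta^{-\ell_i-1}A_i(\theta\,\cdot)\distr\int_0^\cdot\cY_i(s)\,\dd s$, $i\in I$. The norming is exact: $\EE|\cZ_u(t)|^2=c(u)\,t^{2\kappa(u)}$ with $0<c(u)<\infty$.

\noindent{\rm(ii)} Let $u\in\RR^N\setminus\{0\}$ satisfy $\ee^{t\beta^\top}u\to0$ as $t\to\infty$. Put $h_i(t):=\langle\Sigma_i\ee^{t\beta^\top}u,\ee^{t\beta^\top}u\rangle$ and $\ell:=\max\{\ell_i:h_i\not\equiv0\}$. If $\ell=0$, then $\langle u,Z(\theta)\rangle$ is bounded in probability. If $\ell\geq1$, then
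\[
 \theta^{-\ell/2}\langle u,Z(\theta)\rangle\distr\Big(\sum_{i\in I_\ell}\cY_i(1)\int_0^\infty h_i(t)\,\dd t\Big)^{1/2}\eta,
\]
where $\eta$ is standard normal and independent of $\cY$.
\end{Thm}

\begin{Rem}
The vectors in (i) and (ii), together with their conjugates, span $\CC^N$. Part (i) also describes combinations in which the leading terms of Theorem~\ref{Thm3} cancel. For instance, consider three critical Feller diffusions with immigration, and let the first feed the other two at the same positive rate. Then $Y_2$ and $Y_3$ are of order $t^2$, whereas $Y_2-Y_3$ is of order $t^{3/2}$.\proofend
\end{Rem}

\noindent{\bf Proof of Theorem \ref{Thm4}.}
We may suppose that $Z(0)$ is deterministic.

(i) For $\omega\in\RR$, integration by parts gives
\[
 (B_{[0,0]}-\ii\omega)\int_0^t\ee^{-\ii\omega s}Y_{[0]}(s)\,\dd s=\ee^{-\ii\omega t}Y_{[0]}(t)-Y_{[0]}(0)-\int_0^t\ee^{-\ii\omega s}\big(b_{[0]}\,\dd s+\dd M_{[0]}(s)\big).
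\]
The matrix on the left is invertible, \eqref{zero} holds for every initial value, and the martingale has variance $O(t)$. Hence
\begin{equation}\label{LLN}
 \theta^{-1}\int_0^{\theta t}\ee^{-\ii\omega s}Y_{[0]}(s)\,\dd s=\one_{\{\omega=0\}}\,t\bar y+\oP(1).
\end{equation}
For $\omega=0$ and for the finitely many frequencies $\pm\omega$ that occur, put
\[
 L^\theta_{i,\omega}(t):=\theta^{-(\ell_i+1)/2}\int_0^{\theta t}\ee^{-\ii\omega s}\,\dd M_i(s).
\]
By \eqref{growth} and the finiteness of $\Sigma_i$, these martingales satisfy \eqref{Lind}. By Theorem~\ref{Thm3}, \eqref{RL} and \eqref{LLN}, their bilinear brackets satisfy
\[
 \big\langle L^\theta_{i,\omega},(L^\theta_{j,\omega'})^\top\big\rangle\distr\one_{\{i=j,\ \omega+\omega'=0\}}\,\Sigma_i\int_0^\cdot\cY_i(s)\,\dd s,
\]
jointly with the scaled $Y_i$, $i\notin I_0$, and the scaled $A_i$. By Lemma~\ref{LemB1}, along a subsequence the $L^\theta_{i,\omega}$ also converge jointly with these, to continuous local martingales $\cL_{i,\omega}$ with the above brackets. By \eqref{pos} and L\'evy's characterization, the processes $\cW_{i,\omega}:=\int\cY_i^{-1/2}\,\dd\cL_{i,\omega}$, $\omega\geq0$, are independent Wiener processes of the required kind.

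Multiply \eqref{SDE} by $v_K$, where $K\subset I_1$, and pass to the limit using \eqref{LLN}. This gives
\[
 \cU_K(t)=c_Kt+\sum_{i\in K}\langle v_K,\cL_{i,0}(t)\rangle=c_Kt+\sum_{i\in K}\int_0^t\sqrt{r_{K,i}\,\cU_K(s)}\,\langle v_K,\dd\cW_{i,0}(s)\rangle .
\]
This square root equation has a pathwise unique strong solution. So the joint law of $\cY$ and the $\cL_{i,\omega}$ does not depend on the subsequence.

By \eqref{VC},
\[
 \ee^{-\ii\omega t}\langle u,Z(t)\rangle=\sum_{k=0}^{k_*}\Big[\frac{t^k}{k!}\langle u_k,Z(0)\rangle+\int_0^t\frac{(t-s)^k}{k!}\,\ee^{-\ii\omega s}\langle u_k,b\,\dd s+\dd M(s)\rangle\Big],
\]
where $k_*$ is the largest $k$ with $u_k\ne0$. The vector $u_{k_*}$ is an eigenvector. By non-degeneracy, $\Sigma_iu_{k_*}\ne0$ for some $i$, so $\kappa(u)\geq k_*+1/2$. The terms containing $Z(0)$ are $O(1+t^{k_*})$, and so are the terms containing $b$ if $\omega\ne0$. They vanish in the limit. For $\omega=0$, the terms containing $b$ produce the first sum in $\cZ_u$. At time $\theta t$, the term containing $u_k$ and $M_i$ is zero if $\Sigma_iu_k=0$, and in any case it equals
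\[
 \theta^{k+(\ell_i+1)/2}\int_0^t\frac{(t-s)^k}{k!}\langle u_k,\dd L^\theta_{i,\omega}(s)\rangle .
\]
The last integral is the $k$-fold iterated time integral of $\langle u_k,L^\theta_{i,\omega}\rangle$. The convergence therefore follows from the continuous mapping theorem. The summands of $\cZ_u(t)$ are orthogonal in $L^2$. By \eqref{pos}, each has second moment proportional to $t^{2\kappa(u)}$, and by the definition of $\kappa(u)$ at least one is not zero.

(ii) By \eqref{VC},
\[
 \langle u,Z(\theta)\rangle=O(1)+\sum_{i=0}^n\int_0^\theta\langle\ee^{(\theta-s)\beta^\top}u,\dd M_i(s)\rangle .
\]
The $i$-th integral has variance $\int_0^\theta h_i(\theta-s)\EE Y_i(s)\,\dd s$, which is $O(\theta^{\ell_i})$ by \eqref{growth}. Non-degeneracy shows that some $h_i$ is not identically zero, and the case $\ell=0$ follows.

Let $\ell\geq1$ and $\theta_0:=\theta-\sqrt\theta$. Up to $\oP(\theta^{\ell/2})$, only the indices $i\in I_\ell$ and the times $s\geq\theta_0$ contribute. For $x\in[0,1]$ put
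\[
 L_\theta(x):=\theta^{-\ell/2}\sum_{i\in I_\ell}\int_{\theta_0}^{\theta_0\vee(\theta+\log x)}\langle\ee^{(\theta-s)\beta^\top}u,\dd M_i(s)\rangle .
\]
This is a martingale in $x$. It satisfies \eqref{Lind}, since the integrand decays exponentially in $\theta-s$ and $\Sigma_i$ is finite. By the C-tightness in Theorem~\ref{Thm3},
\[
 \langle L_\theta\rangle_x=\sum_{i\in I_\ell}\theta^{-\ell}Y_i(\theta_0)\int_{-\log x}^\infty h_i(t)\,\dd t+\oP(1).
\]
Apply Lemma~\ref{LemB1} with the constant process $V_\theta:=\theta^{-\ell}Y_{[\ell]}(\theta_0)$, which converges in law to $\cY_{[\ell]}(1)$. Every limit point of $L_\theta$ is a continuous local martingale whose bracket is known at time $0$. It is therefore conditionally Gaussian with the stated variance.\proofend

\section{Least squares estimators for the two-factor model in all critical cases}\label{S4}

In this section $a,b,m,\vartheta$ are the real parameters of \eqref{DD}, and time is written as a subscript. The initial value $(Y_0,X_0)\in\RR_+\times\RR$ is independent of $(W,W')$ and is otherwise arbitrary. In the proofs we condition on it. We write $\cY$ for the solution of $\dd\cY_t=a\,\dd t+\sqrt{\cY_t}\,\dd\cW_t$ with $\cY_0=0$, and $\cW'$ for a standard Wiener process independent of $\cW$. Sums run over $k=1,\dots,T$, and integrals without limits are over $[0,1]$.

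\subsection{The estimators}

We observe $X_0,\dots,X_T$, where $T\geq2$. With $\gamma:=\ee^{-\vartheta}$ and $\delta:=m\int\ee^{-\vartheta s}\,\dd s$ we have
\[
 X_k=\gamma X_{k-1}+\delta+\varepsilon_k,\qquad\varepsilon_k:=\int_{k-1}^k\ee^{-\vartheta(k-s)}\sqrt{Y_s}\,\dd W'_s .
\]
Given $Y$, the $\varepsilon_k$ are independent centered normal variables with variances $v_k:=\int_{k-1}^k\ee^{-2\vartheta(k-s)}Y_s\,\dd s$. These are almost surely positive, since $a>0$.

The estimators are those of \cite{BDLP}. Minimizing $\sum(X_k-X_{k-1}-m+\vartheta X_{k-1})^2$ over $\vartheta$ for known $m$ gives $\widetilde\vartheta_T$. Minimizing it over both parameters gives the least squares estimator (LSE). The conditional least squares estimator (CLSE) minimizes $\sum(X_k-\gamma X_{k-1}-\delta)^2$ over $(\vartheta,m)$.

Let $(\widehat\gamma_T,\widehat\delta_T)$ minimize the last sum over $(\gamma,\delta)\in\RR^2$, and put $\overline X:=T^{-1}\sum X_{k-1}$. Then
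\begin{equation}\label{OLS}
\begin{gathered}
 \widehat\gamma_T-\gamma=\frac{\sum(X_{k-1}-\overline X)\varepsilon_k}{\sum(X_{k-1}-\overline X)^2},\qquad
 \widehat\delta_T-\delta=\frac1T\sum\varepsilon_k-(\widehat\gamma_T-\gamma)\overline X,\\
 \widetilde\vartheta_T=1-\gamma-\frac{\sum X_{k-1}(\varepsilon_k+\delta-m)}{\sum X_{k-1}^2}.
\end{gathered}
\end{equation}
The denominators are almost surely positive, because $X_1\ne X_0$ almost surely. Moreover,
\begin{equation}\label{transf}
\begin{gathered}
 (\widehat\vartheta_T^{\rm LSE},\widehat m_T^{\rm LSE})=(1-\widehat\gamma_T,\widehat\delta_T),\\
 \widehat\vartheta_T^{\rm CLSE}=-\log\widehat\gamma_T,\qquad
 \widehat m_T^{\rm CLSE}=\widehat\delta_T\Big/\!\int(\widehat\gamma_T)^s\,\dd s .
\end{gathered}
\end{equation}
The CLSE exists on the event $\{\widehat\gamma_T>0\}$, whose probability tends to $1$ in all the cases below. Limits are now taken as $T\to\infty$.

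\subsection{The case $\vartheta=0$}

Define exponents $\kappa,\nu$ and processes $\cS,\cX$ by the following table:
\[
\begin{array}{l|c|c|c|c}
 &\kappa&\nu&\cS_t&\cX_t\\ \hline
 b=0&1&1&\int_0^t\sqrt{\cY_s}\,\dd\cW'_s&mt+\cS_t\\
 b>0,\ m\ne0&1&1/2&\sqrt{a/b}\;\cW'_t&mt\\
 b>0,\ m=0&1/2&1/2&\sqrt{a/b}\;\cW'_t&\cS_t
\end{array}
\]

\begin{Thm}\label{Thm5}
Let $\vartheta=0$ and $b\geq0$. Then $T^{1+\kappa-\nu}\,\widetilde\vartheta_T\distr-\int\cX_t\,\dd\cS_t\big/\int\cX_t^2\,\dd t$. For both the LSE and the CLSE,
\[
 \big(T^{1+\kappa-\nu}\,\widehat\vartheta_T,\ T^{1-\nu}(\widehat m_T-m)\big)\distr\Big(-\cR,\ \cS_1-\cR\int\cX_t\,\dd t\Big),
\]
where
\[
 \cR:=\frac{\int\cX_t\,\dd\cS_t-\cS_1\int\cX_t\,\dd t}{\int\cX_t^2\,\dd t-(\int\cX_t\,\dd t)^2}.
\]
\end{Thm}

\begin{Rem}
For $b=0$ these are the limits found in \cite{BDLP}, where moments of $(Y_0,X_0)$ are assumed. For $b>0$ both parameters are estimated consistently. If $m=0$, the limits are of Dickey--Fuller type. If $m\ne0$, the joint limit is centered normal with covariance matrix $\frac ab\left(\begin{smallmatrix}12/m^2&6/m\\6/m&4\end{smallmatrix}\right)$.\proofend
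\end{Rem}

\noindent{\bf Proof of Theorem \ref{Thm5}.}
Write $X_t=X_0+mt+S_t$, where $S_t:=\int_0^t\sqrt{Y_s}\,\dd W'_s$. The pair $(Y,S)$ is a non-degenerate affine process. Its only type has level $1$ if $b=0$, and level $0$ with $\bar y=a/b$ if $b>0$. Theorem~\ref{Thm4}(i), with $u=(0,1)^\top$, gives
\[
 \Big(T^{-\nu}S_{Tt},\ T^{-\kappa}X_{Tt},\ T^{-2\nu}\int_0^{Tt}Y_s\,\dd s\Big)_{t\in\RR_+}\distr(\cS_t,\cX_t,\langle\cS\rangle_t)_{t\in\RR_+}.
\]
Given $Y$, the sum $\sum\varepsilon_k^2$ has mean $\int_0^TY_s\,\dd s$ and variance $2\sum v_k^2\leq2\max_kv_k\sum v_k$. This variance is $\oP(T^{4\nu})$, because $\langle\cS\rangle$ is continuous. Summation by parts gives
\[
 \sum X_{k-1}\varepsilon_k=X_0S_T+m\Big(TS_T-\sum S_k\Big)+\frac12\Big(S_T^2-\sum\varepsilon_k^2\Big).
\]
By It\^o's formula, it follows in each of the three cases that, jointly,
\[
 \Big(\frac{\sum\varepsilon_k}{T^\nu},\frac{\sum X_{k-1}\varepsilon_k}{T^{\kappa+\nu}},\frac{\overline X}{T^\kappa},\frac{\sum X_{k-1}^2}{T^{1+2\kappa}}\Big)
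 \distr\Big(\cS_1,\int\cX_t\,\dd\cS_t,\int\cX_t\,\dd t,\int\cX_t^2\,\dd t\Big).
\]
Almost surely, $\cX$ is not constant on $[0,1]$, so the limiting denominators are positive. Since $\gamma=1$ and $\delta=m$, \eqref{OLS} gives the assertions for $\widetilde\vartheta_T$ and the LSE. By \eqref{transf}, the two coordinates of the CLSE differ from those of the LSE by $\OP((\widehat\gamma_T-1)^2)$ and $\OP(|\widehat\gamma_T-1|)$, respectively. Both differences are negligible at the stated rates.\proofend

\subsection{The case $b=0$, $\vartheta>0$}

Let $\eta_1,\eta_2$ be standard normal, independent of each other and of $\cY$. Put
\[
 \cR_1:=\sqrt{1-\gamma^2}\;\frac{(\int\cY_t^2\,\dd t)^{1/2}}{\int\cY_t\,\dd t}\,\eta_1,\qquad
 \cR_2:=\Big(\frac{1-\gamma^2}{2\vartheta}\int\cY_t\,\dd t\Big)^{1/2}\eta_2 .
\]

\begin{Thm}\label{Thm6}
Let $b=0$ and $\vartheta>0$. Then $\sqrt T\,(\widetilde\vartheta_T-1+\gamma)\distr-\cR_1$, and
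\begin{align*}
 \big(\sqrt T\,(\widehat\vartheta_T^{\rm LSE}-1+\gamma),\ \widehat m_T^{\rm LSE}-\delta\big)&\distr(-\cR_1,\cR_2),\\
 \big(\sqrt T\,(\widehat\vartheta_T^{\rm CLSE}-\vartheta),\ \widehat m_T^{\rm CLSE}-m\big)&\distr\Big(-\frac{\cR_1}\gamma,\ \frac{\vartheta\,\cR_2}{1-\gamma}\Big).
\end{align*}
\end{Thm}

\begin{Rem}
Here only the CLSE of $\vartheta$ is consistent. The variance factor in $\cR_1$ has the form known for autoregressions with deterministic heteroskedasticity; see Phillips and Xu \cite{PhiXu}.\proofend
\end{Rem}

\noindent{\bf Proof of Theorem \ref{Thm6}.}
By Theorem~\ref{Thm1}, $T^{-1}Y_{T\cdot}\distr\cY$. We condition on $Y$ and use Skorokhod's representation theorem. It then suffices to treat deterministic paths for which $T^{-1}Y_{T\cdot}$ converges uniformly on $[0,1]$ to a continuous $y\geq0$ with $y_0=0$ and $y\not\equiv0$. Put $\varrho:=(1-\gamma^2)/(2\vartheta)$ and
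\[
 U_k:=X_k-m/\vartheta=\gamma^kU_0+\sum_{j=1}^k\gamma^{k-j}\varepsilon_j .
\]
Uniformly in $k\leq T$,
\[
 T^{-1}v_k=\varrho\,y_{k/T}+o(1),\qquad T^{-1}\EE U_k^2=y_{k/T}/(2\vartheta)+o(1).
\]
The $U_k$ are jointly Gaussian with bounded means, and $|\cov(U_j,U_k)|\leq CT\gamma^{|k-j|}$. Hence $|\cov(U_j^2,U_k^2)|\leq CT^2\gamma^{|k-j|}$. Chebyshev's inequality gives
\begin{gather*}
 T^{-2}\sum U_{k-1}^2\stoch\frac1{2\vartheta}\int y_t\,\dd t,\qquad
 T^{-3}\sum U_{k-1}^2v_k\stoch\frac\varrho{2\vartheta}\int y_t^2\,\dd t,\\
 \sum U_{k-1}=\OP(T),\qquad\sum U_{k-1}v_k=\OP(T^2).
\end{gather*}
The fourth moments of the martingale differences $(T^{-3/2}U_{k-1}\varepsilon_k,\,T^{-1}\varepsilon_k)$ have sum $O(1/T)$. By the martingale central limit theorem, the sum of these differences converges to a pair of independent centered normal variables with variances $\frac\varrho{2\vartheta}\int y_t^2\,\dd t$ and $\varrho\int y_t\,\dd t$.

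In the formulas \eqref{OLS} for $\widehat\gamma_T$ and $\widetilde\vartheta_T$, the numerators equal $\sum U_{k-1}\varepsilon_k+\OP(T)$ and the denominators equal $\sum U_{k-1}^2+\OP(T)$. Also, $\overline X=\OP(1)$. This proves the assertion for $\widetilde\vartheta_T$, and it shows that $(\sqrt T(\widehat\gamma_T-\gamma),\widehat\delta_T-\delta)\distr(\cR_1,\cR_2)$. The remaining assertions follow from \eqref{transf} and the delta method.\proofend

\medskip

\appendix

\noindent{\bf\Large Appendix}

\section{Estimates for the driving martingales}

For $0\leq i\leq n$ and a complex matrix $g$ with $N$ columns, put
\[
 q_i(g):=2\tr(g\alpha_ig^*)+\int\|g\xi\|\wedge\|g\xi\|^2\,\mu_i(\dd\xi).
\]

\begin{Lem}\label{LemA1}
{\rm(i)} Let $g$ be a deterministic continuous matrix function, let $\tau\leq\infty$ be a stopping time, and put $\Lambda:=\EE\int_0^\tau q_i(g(s))\,\dd A_i(s)$. Then
\[
 \EE\sup_{t\geq0}\Big\|\int_0^{t\wedge\tau}g(s)\,\dd M_i(s)\Big\|\leq2\sqrt\Lambda+2\Lambda .
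\]
{\rm(ii)} As $r\to\infty$, we have $q_i(g/r)=o(r^{-1})$, uniformly for bounded $g$ and $\alpha_i$. If $1<p<2$ and $\mu_i(\|g\xi\|>r)=o(r^{-p})$, then $q_i(g/r)=o(r^{-p})$.

\noindent{\rm(iii)} Let $F\subset E$ be a Borel set bounded away from $0$, and let $\pi$ be the probability that $Z$ has a jump in $F$ during $[0,t]$. Then
\[
 x\,\mu_i(F)\big(\PP(A_i(t)\geq x)-\pi\big)\leq\pi,\qquad x>0 .
\]
\end{Lem}

\noindent{\bf Proof.}
(i) The compensated sum of the jumps with $\|g(s)\xi\|>1$ has expected total variation at most $2\Lambda$. The rest is a martingale with second moment at most $\Lambda$, to which Doob's inequality applies.

(ii) The first assertion follows by dominated convergence, applied to $\int C\|\xi\|\wedge(C^2\|\xi\|^2/r)\,\mu_i(\dd\xi)$. For the second, let $h(x):=x\wedge x^2$. The integral in $q_i(g/r)$ equals $\int_0^\infty h'(x)\,\mu_i(\|g\xi\|>rx)\,\dd x$. The range $x<1/r$ contributes $O(r^{-2})$. On $x\geq1/r$, the integrand multiplied by $r^p$ tends to $0$ and is dominated by the integrable function $Ch'(x)x^{-p}$.

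(iii) Let $\sigma$ be the time of the first jump of $Z$ in $F$. Every jump of $M_i$ is a jump of $Z$. Hence the number of jumps of $M_i$ in $F$ up to time $t\wedge\sigma$ is at most $\one_{\{\sigma\leq t\}}$. Its expectation is $\mu_i(F)\EE A_i(t\wedge\sigma)\geq x\,\mu_i(F)\PP(A_i(t)\geq x,\ \sigma>t)$.\proofend

\begin{Lem}\label{LemA2}
Let $g$ be a $C^1$ matrix function with $\|g(t)\|+\|g'(t)\|\leq C\ee^{-ct}$. There is a constant $C'$ such that, for every semimartingale $V$ and all $\theta,T>0$,
\[
 \sup_{t\leq T}\Big\|\int_0^tg(\theta(t-s))\,\dd V(s)\Big\|\leq C'\osc_\theta(V),
\]
where $\osc_\theta(V):=\max_{0\leq k\leq\theta T}\sup_{0\leq s\leq1/\theta}\|V(k/\theta+s)-V(k/\theta)\|$. In particular, the left-hand side tends to $0$ in probability if $V=V_\theta$ is C-tight.
\end{Lem}

\noindent{\bf Proof.}
Split the integral at the points $k/\theta$. On each piece, integrate by parts against $V-V(k/\theta)$. The $k$-th piece is at most a constant multiple of $\ee^{-c(\theta t-k)}\osc_\theta(V)$. Now sum over $k\leq\theta t$.\proofend

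\section{Limits of martingales and uniqueness in law}

Both lemmas below are standard. The second is a special case of the uniqueness theory of Filipovi\'c and Larsson \cite{FilLar} for polynomial diffusions.

\begin{Lem}\label{LemB1}
Let $L_\theta$ be vector-valued locally square integrable martingales starting from $0$, whose predictable brackets $\langle L_\theta\rangle$ are continuous and C-tight. Suppose that the compensators $\nu_\theta$ of their jump measures satisfy
\begin{equation}\label{Lind}
 \int_0^t\!\int_{\|x\|>\varepsilon}\|x\|^2\,\nu_\theta(\dd s,\dd x)\stoch0,\qquad t,\varepsilon>0 .
\end{equation}
Then $L_\theta$ is C-tight. Suppose further that $V_\theta$ are adapted c\`adl\`ag processes and that $(V_\theta,L_\theta,\langle L_\theta\rangle)\distr(V,L,\Gamma)$ along a sequence. Then $L$ is a continuous local martingale in the filtration generated by $(V,L,\Gamma)$, and $\langle L\rangle=\Gamma$.
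\end{Lem}

\noindent{\bf Proof.}
Choose $\varepsilon_\theta\to0$ so slowly that \eqref{Lind} holds with $\varepsilon_\theta$. Remove from $L_\theta$ the compensated jumps of norm greater than $\varepsilon_\theta$. By Lenglart's inequality, this changes $L_\theta$ and $\langle L_\theta\rangle$ by $\oP(1)$. We may thus assume that $\|\Delta L_\theta\|\leq\varepsilon_\theta$. The entries of $[L_\theta]-\langle L_\theta\rangle$ are then local martingales with brackets at most $\varepsilon_\theta^2\tr\langle L_\theta\rangle$, so they are $\oP(1)$.

The assertions now follow from three facts in Jacod and Shiryaev \cite{JS}. Martingales with C-tight brackets and vanishing jumps are C-tight (VI.4.13 and VI.3.26). A limit of local martingales with uniformly bounded jumps, taken jointly with adapted processes, is a local martingale in the filtration generated by the joint limit (IX.1.17). In that situation the quadratic variations converge jointly with the martingales (VI.6.29).\proofend

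\begin{Lem}\label{LemB2}
Let $\cZ(t)=z+\int_0^tf(\cZ(s))\,\dd s+\cM(t)$, where $\cM$ is a continuous local martingale with $\cM(0)=0$ and $\langle\cM\rangle_t=\int_0^th(\cZ(s))\,\dd s$. If $f$ and $h$ are affine functions, then the law of $\cZ$ is determined by $(z,f,h)$.
\end{Lem}

\noindent{\bf Proof.}
For $p\geq2$, let $x_p$ be the $L^p$ norm of $\sup_{t\leq T}\|\cZ(t)\|$. For continuous martingales, the Burkholder--Davis--Gundy constant for $L^p$ norms is $O(\sqrt p)$. After localization, Gronwall's inequality therefore gives $x_p\leq C(1+\sqrt{p(1+x_p)})$, and so $x_p\leq C'p$. Hence the finite-dimensional distributions have exponential moments and are determined by their moments.

The operator $\cA\varphi:=\langle\varphi',f\rangle+\frac12\tr(h\varphi'')$ preserves the space of polynomials of degree at most $k$, for each $k$. By It\^o's formula, the conditional expectation of $\varphi(\cZ(t))$ given the past up to time $s\leq t$ is $(\ee^{(t-s)\cA}\varphi)(\cZ(s))$ for every polynomial $\varphi$. This determines all mixed moments.\proofend

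\end{document}
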